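# Power savings for GL(2) exponential sums in the whole range β < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda(n)$ be the Hecke eigenvalues of a cusp form. Holowinsky, Munshi and Qi proved power savings for sums of length $N$ of $\lambda(n)e(\alpha n^\beta)$, and of $\lambda(n)n^{it}$ with $t=N^\beta$, when $\beta<995/608=1.63651\ldots$. We prove power savings for every $1<\beta<2$, and we improve the exponents of their main theorem throughout its range. The new tool is a $k$-th derivative test for bilinear forms with arbitrary coefficients.

## 1. Introduction

Let $g$ be a fixed cuspidal newform of any level $D$ and any nebentypus, either holomorphic or a Maass form of weight zero. Its normalized Hecke eigenvalues satisfy the Rankin–Selberg bound
$$\sum_{n\le x}|\lambda(n)|^2\ll x. \tag{1.1}$$
Let $N\ge1$, and let $V$ be smooth and supported in $[1,2]$, with $V^{(j)}\ll_j1$. We study
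$$\sum_n\lambda(n)n^{it}V(n/N)\quad(t=N^\beta)\qquad\text{and}\qquad\sum_n\lambda(n)e(\alpha n^\beta)V(n/N),$$
where $e(x)=e^{2\pi ix}$, $\beta>1$, and $\alpha\ne0$ is a fixed real number. By (1.1), both sums are $O(N)$.

### Previous results

Jutila [J], for level one, and Aggarwal, Holowinsky, Lin and Qi [AHLQ], for holomorphic newforms of any level, proved the Weyl bound $N^{1/2+\beta/3+\varepsilon}$. It is non-trivial for $\beta<3/2$.

For holomorphic $g$, Holowinsky, Munshi and Qi [HMQ, Theorem 1.1] obtained $N^{1-\delta+\varepsilon}$ with
$$\delta=\frac{219-139\beta}{564}\quad\Big(\frac{115}{79}\le\beta<\frac{219}{139}\Big),\qquad \delta=\frac{995-608\beta}{3758}\quad\Big(\frac{4311}{2791}\le\beta<\frac{995}{608}\Big). \tag{1.2}$$
Nine values of $\beta$ are excluded in the monomial case. For one of them, $\beta=3/2$, they obtained $\delta=1/104$ by a separate argument.

To my knowledge, $\beta<995/608$ is the best range known for general $g$. The later sub-Weyl bound $L(\frac12+it,g)\ll t^{1/3-1/174+\varepsilon}$ for level one [HMSS] gives, by Mellin inversion, a saving only for $\beta<29/19$.

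More is known in two special situations. Pitt [P] treated exactly quadratic phases. For dihedral $g$, results on Hecke $L$-functions such as [C, L] are available, but they do not apply to general cusp forms.

### New results

For $k\ge2$ and $1<\beta<2$, put
$$E_k=2^{k+1}+2k-6,\qquad \delta(\beta)=\max_{k\ge2}\frac{2k-1-k\beta}{E_k}.$$
The $k$-th term is positive when $\beta<2-1/k$, so $\delta(\beta)>0$ for all $1<\beta<2$.

**Theorem 1.**

(i) *For each $k\ge2$ there is $C_k$ such that, for $t\ge C_kN$,*
$$\sum_n\lambda(n)n^{it}V(n/N)\ll_{g,k}N^{1-(2k-1)/E_k}\,t^{k/E_k}.$$
*In particular there is a power saving whenever $t^{1/2+\varepsilon}\le N\le t^{1-\varepsilon}$.*

(ii) *For every real $\alpha\neq0$ and every $1<\beta<2$,*
$$\sum_n\lambda(n)e(\alpha n^\beta)V(n/N)\ll_{g,\alpha,\beta}N^{1-\delta(\beta)},\qquad \sum_{n\le N}\lambda(n)e(\alpha n^\beta)\ll_{g,\alpha,\beta}N^{1-\delta(\beta)}\log 2N.$$

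For $k=2,3,4,5$ the bound in (i) reads
$$N^{1/2}t^{1/3},\qquad N^{11/16}t^{3/16},\qquad N^{27/34}t^{2/17},\qquad N^{59/68}t^{5/68}.$$
Already the saving $(5-3\beta)/16$ from $k=3$ is strictly larger than both savings in (1.2) throughout their ranges. By linearity it suffices to check this at the endpoints. Here are some values of the saving for the twist $n^{it}$.

| $\beta$ | $3/2$ | $8/5$ | $5/3$ | $7/4$ |
|---|---|---|---|---|
| [HMQ] | $0.0186\ldots$ | $0.0059\ldots$ | none | none |
| Theorem 1 | $1/32=0.03125$ | $3/170=0.0176\ldots$ | $1/102$ | $1/268$ |

Apart from the monomial case $\beta=3/2$, Theorem 1 follows from a result for general phases.

**Theorem 2.** *Let $k\ge2$. Let $\phi$ be real and smooth near $[1,2]$, and suppose that $\psi(u)=\phi'(u^2)$ satisfies*
$$\psi^{(j)}(u)\ne0\qquad(1\le u\le\sqrt2,\ \ 1\le j\le k-1). \tag{1.3}$$
*There is $C=C(\phi,k)\geq 1$ such that, for $T\ge CN$ and uniformly in $\theta\in\mathbb R$,*
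$$S:=\sum_n\lambda(n)\,e\big(T\phi(n/N)+\theta n\big)V(n/N)\ll_{g,\phi,k}N\Big(\frac{T^k}{N^{2k-1}}\Big)^{1/E_k}.$$

**Corollary 3.** *Let $g$ be holomorphic, let $k\ge2$, and put $\sigma_k=1-(2k-1)/E_k$. For $|t|\ge2$,*
$$L(\sigma_k+it,g)\ll_{g,k,\varepsilon}|t|^{\frac{k}{2k-1}(1-\sigma_k)+\varepsilon}.$$

The coefficient $k/(2k-1)$ tends to $1/2$, whereas the Weyl bound and convexity give $2/3$. We claim nothing for $\beta\ge2$, and no new bound on the critical line.

### Method and credits

Section 4 removes the cusp form by a version of the Bessel $\delta$-method of [AHLQ]. We let the moduli tend to infinity, which eliminates several error terms. As in [HMQ], Poisson summation then leads to a double sum in two variables of length $R=T/N$. Its phase is a separable term plus a mixing term of size $X\le N$.

At this point we depart from [HMQ]. We absorb the separable term into arbitrary coefficients and use only the mixing term. The bound $X^{1/2}$ for the norm of the resulting bilinear form, which is the strength of the double large sieve [BI], just recovers $S\ll N$. Theorem 3.1 improves on that bound by a power whenever $R\le X^{1-\varepsilon}$.

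The proof of Theorem 3.1 alternates Cauchy's inequality with Poisson summation. This idea goes back to van der Corput, and it has been applied to bilinear forms in, for example, [FI] and, over finite fields, [K]. The case $k=3$ is essentially the classical Type II estimate. The point here is that a single non-degeneracy condition survives every iteration, losing one derivative each time.

## 2. Conventions and stationary phase

A smooth function, possibly depending on parameters, is *tame* if it and each of its partial derivatives is $O(1)$, uniformly in the parameters. A *weight* is a tame function supported in a fixed bounded set. A *fixed neighbourhood* is a neighbourhood of radius $\gg1$.

Constants in conclusions depend only on the constants in the hypotheses. The letter $A$ denotes a fixed integer, as large as we wish, and $\|\cdot\|$ is the $\ell^2$ norm.

If $G$ is a weight, and $f$ is real and tame with $|\nabla f|\gg1$ on $\operatorname{supp}G$, integration by parts gives
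$$\int G(s)e(\Lambda f(s))\,ds\ll_A\Lambda^{-A}\qquad(\Lambda\ge1). \tag{2.1}$$

**Lemma 2.1.** *Let $G$ be a weight on $\mathbb R^d$, supported in a bounded closed box $\mathcal K$, and let $\chi$ be a weight on $\mathbb R^3$. Fix $r>0$, and let $\mathcal K_r$ be the $r$-neighbourhood of $\mathcal K$. Let $f(s,z)$ be real and tame for $s\in\mathcal K_r$ and $z$ within $r$ of $\operatorname{supp}\chi$. Suppose that on this set*
$$|\nabla_sf(s,z)-\nabla_sf(s',z)|\gg|s-s'|. \tag{2.2}$$
*Let $s(z)\in\mathcal K_r$ be the critical point of $f(\cdot,z)$ when it exists, and put*
$$\Psi(z)=f(s(z),z),\qquad\mathcal Z=\{z\in\operatorname{supp}\chi:\ s(z)\text{ exists and lies in }\mathcal K\}.$$
*Then $s(z)$ and $\Psi(z)$ are defined and tame on a fixed neighbourhood of $\mathcal Z$. Moreover, for $\Lambda\ge1$ there is a weight $W$, supported in $\mathcal Z$, such that*
$$\chi(z)\int G(s)e(\Lambda f(s,z))\,ds=\Lambda^{-d/2}W(z)e(\Lambda\Psi(z))+O_A(\Lambda^{-A}).$$

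*Proof.* By (2.2), the map $s\mapsto\nabla_sf$ is injective and the Hessian has bounded inverse. The image of a ball of radius $r/2$ about a point $s\in\mathcal K$ therefore contains a ball of radius $\eta\gg1$ about $\nabla_sf(s,z)$. Hence, if $|\nabla_sf(s,z)|<\eta$ for some $s\in\mathcal K$, then $s(z)$ exists and lies in $\mathcal K_{r/2}$. This applies to all $z$ in a fixed neighbourhood of $\mathcal Z$, and implicit differentiation gives tameness.

If there is no critical point in $\mathcal K_{r/2}$, then $|\nabla_sf|\ge\eta$ on $\mathcal K$, and (2.1) applies.

Otherwise we use the stationary phase expansion [H, Theorem 7.7.5]. Its error term is uniform when $f$ and $G$ are tame and $|s-s(z)|/|\nabla_sf|$ is bounded, and the last condition holds by (2.2). It gives the stated formula with
$$W(z)=\chi(z)\sum_{j<A}\Lambda^{-j}(L_{j,z}G)(s(z)).$$
Here the $L_{j,z}$ are differential operators. Up to a locally constant factor of modulus one, their coefficients are polynomials in the derivatives of $f$ and in $|\det\nabla_s^2f|^{-1/2}$, evaluated at $(s(z),z)$. Thus $W$ is tame. It vanishes outside the compact set $\mathcal Z$, so it extends by zero to a weight. ∎

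## 3. A $k$-th derivative test for bilinear forms

Let $\omega(x,y)$ be real and smooth, with $\omega_{xy}\ne0$. For fixed $x$, regard $y$ locally as a function of $\xi=\omega_x(x,y)$, and put
$$P_j[\omega]=\frac{\partial^jy}{\partial\xi^j}=\Big(\frac1{\omega_{xy}}\frac{\partial}{\partial y}\Big)^jy.$$
Thus $P_1=1/\omega_{xy}$ and $P_2=-\omega_{xyy}/\omega_{xy}^3$. Each $P_j$ is a polynomial in $1/\omega_{xy}$ and the derivatives of $\omega$.

Call $(\omega,W)$ *$k$-admissible* if $W$ is a weight on $\mathbb R^2$, the function $\omega$ is real and tame on a fixed neighbourhood of $\operatorname{supp}W$, and on $\operatorname{supp}W$ we have
$$|\omega_{xy}|\gg1,\qquad|P_j[\omega]|\gg1\quad(1\le j\le k-1). \tag{3.1}$$

**Theorem 3.1.** *Let $k\ge2$, let $(\omega,W)$ be $k$-admissible, and let $1\le R\le X^{1-1/k}$. Let $\mathcal X,\mathcal Y$ be translates of $R^{-1}\mathbb Z$. For arbitrary complex coefficients,*
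$$\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}a_xb_yW(x,y)e(X\omega(x,y))\ll X^{1/2}\Big(\frac{R^k}{X^{k-1}}\Big)^{1/(2^k-2)}\|a\|\,\|b\|.$$

No saving over $X^{1/2}$ is possible at the endpoint $R=X^{1-1/k}$. To see this, take $\omega=xy^{1/(k-1)}$ on $[1,2]^2$, with $Rx$ an integer and $Ry$ a perfect $(k-1)$-th power. Then $X\omega$ is an integer.

*Proof.* For $k=2$ the assertion is the trivial bound $R\|a\|\|b\|$. Assume the theorem for some $k\geq 2$. Let $(\omega,W)$ be $(k+1)$-admissible, and let $1\le R\le X^{k/(k+1)}$. Put
$$K=X/R,\qquad L=(K^k/R)^{1/(2^k-1)}.$$
Then $R\le K^k$ and $1\le L\le K^{2/3}$. We must prove the bound $(X/L)^{1/2}\|a\|\|b\|$.

We may assume that $K$ exceeds any fixed constant, since otherwise $X,R\ll1$. Because $R\le K^k$, errors $O(K^{-A})$ in individual terms are negligible.

**Step 1: localization.** Partition the plane into squares of small fixed side. Only $O(1)$ of them meet $\operatorname{supp}W$. On each of these, expand $W$ by Fourier inversion, use $\int|\widehat W|\ll1$, and absorb the characters into the coefficients. It suffices to bound
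$$B=\sum_{x\in\mathcal X\cap I}\ \sum_{y\in\mathcal Y\cap J}a_xb_y\,e(X\omega(x,y))$$
for one such square $I\times J$.

Let $I^*\times J^*$ be the concentric square five times as large. If the side is small enough, then on this square $\omega$ is tame and satisfies (3.1) with $k+1$ in place of $k$. In particular $\omega_{xy}$ and $\omega_{xyy}$ have constant signs and absolute values $\asymp1$. Fix $C_1\ge2$ with
$$2/C_1\le|\omega_{xy}|\le C_1/2.$$
Choose a weight $G\ge0$, equal to $1$ on $J$ and supported in the concentric interval three times as long.

**Step 2: Cauchy and Poisson.** Split $I$ into $O(K/L)$ intervals $I_i$ of length at most $L/(C_1K)$. Let $a^{(i)}$ be the restriction of $a$ to $I_i$. Cauchy's inequality gives
$$|B|^2\ll\|b\|^2\frac KL\sum_i\Sigma_i,\qquad\Sigma_i=\sum_{y\in\mathcal Y}G(y)\Big|\sum_{x\in\mathcal X\cap I_i}a_xe(X\omega(x,y))\Big|^2.$$
Since $KR=X$, it suffices to show that $\Sigma_i\ll R\|a^{(i)}\|^2$. By Poisson summation in $y$,
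$$\Sigma_i\le R\sum_{l\in\mathbb Z}|T_l|,\qquad T_l=\sum_{x,x'\in\mathcal X\cap I_i}a_x\overline{a_{x'}}\,\mathcal I_l(x,x'),$$
where
$$\mathcal I_l(x,x')=\int G(y)\,e\big(X\omega(x,y)-X\omega(x',y)-lRy\big)\,dy.$$
By (2.1) and the choice of $C_1$,
$$\mathcal I_l(x,x')\ll(X|x-x'|+|l|R)^{-A}\quad\text{unless}\quad\frac{|l|}{C_1K}\le|x-x'|\le\frac{C_1|l|}K. \tag{3.2}$$

Call $l$ *active* if $K/(C_1R)\le|l|\le L$. Distinct points $x,x'$ in $T_l$ satisfy $1/R\le|x-x'|\le L/(C_1K)$. So for inactive $l$ the bound in (3.2) applies to every pair $x\ne x'$. Adding the terms $x=x'$, we obtain
$$\sum_{l\text{ inactive}}|T_l|\ll\|a^{(i)}\|^2\Big(1+\sum_{l\ne0}(|l|R)^{-2}+R\sum_l(K+|l|R)^{-A}\Big)\ll\|a^{(i)}\|^2.$$
There are at most $2L$ active values, and $T_{-l}=\overline{T_l}$. It remains to prove that
$$T_l\ll L^{-1}\|a^{(i)}\|^2\qquad\text{for active }l>0. \tag{3.3}$$

**Step 3: rescaling.** Put
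$$\rho=l/K,\qquad R_1=\rho R,\qquad X_1=lR=KR_1.$$
Then $\rho\le K^{-1/3}$, $R_1\ge1/C_1$ and $X_1\gg K$. Moreover,
$$\frac{R_1^k}{X_1^{k-1}}=\frac{R_1}{K^{k-1}}\le\frac{RL}{K^k}=L^{-(2^k-2)}\le1. \tag{3.4}$$

Split $I_i$ into blocks of length $\rho$, the last possibly shorter. By (3.2), pairs of blocks at distance greater than $C_1\rho$ are negligible. Each block lies within that distance of $O(1)$ blocks. So it suffices to bound the contribution of one remaining pair $H,H'$ by $O(L^{-1}\|a|_H\|\,\|a|_{H'}\|)$.

Choose $x_0\in H$, and write $x=x_0+\rho u$ and $x'=x_0+\rho v$. Then $u,v$ lie in a translate of $R_1^{-1}\mathbb Z$, and $|u|,|v|\le C_1+2$. We have
$$\mathcal I_l(x,x')=\int G(y)\,e\big(X_1f(y;u,v,\rho)\big)\,dy,\qquad f=\int_v^u\omega_x(x_0+\rho h,y)\,dh-y.$$
Fix a weight $\chi_0(u,v)$, supported away from the diagonal, that equals $1$ when $|u|,|v|\le C_1+2$ and $|u-v|\ge1/C_1$. By (3.2), inserting $\chi_0$ causes a negligible error.

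Now regard $\rho$ as an independent variable in a small fixed interval about $0$. For $y\in J^*$ and $(u,v)$ near $\operatorname{supp}\chi_0$, the function $f$ is tame and $|f_{yy}|\gg|u-v|\gg1$. Apply Lemma 2.1 with $z=(u,v,\rho)$, taking $\chi$ to be $\chi_0$ times a fixed cutoff equal to $1$ near $\rho=0$. At our value of $\rho$ this gives
$$\chi_0(u,v)\,\mathcal I_l(x,x')=X_1^{-1/2}W_1(u,v,\rho)\,e\big(X_1\Psi(u,v,\rho)\big)+O(K^{-A}). \tag{3.5}$$

**Step 4: the new phase is $k$-admissible.** The function $\Psi$ is tame on a fixed neighbourhood of $\operatorname{supp}W_1$ in all three variables, and $\rho\le K^{-1/3}$ is small. So its derivatives at a point $(u,v,\rho)\in\operatorname{supp}W_1$ differ by $O(\rho)$ from those at $(u,v,0)$. It is therefore enough to verify (3.1) at $\rho=0$.

Let $Y(\xi)$ be the inverse of the map $y\mapsto\xi=\omega_x(x_0,y)$ on $J^*$. By Step 1,
$$|Y^{(j)}|\asymp1\qquad(1\le j\le k).$$
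At $\rho=0$ we have $f=(u-v)\xi-Y(\xi)$. The critical point is given by $Y'(\xi)=u-v$, and differentiating the critical value gives $\Psi_u=\xi$. Thus $v=u-Y'(\Psi_u)$, and so
$$\Psi_{uv}=-1/Y''(\xi),\qquad P_j[\Psi]=-Y^{(j+1)}(\xi)\quad(j\ge1).$$
This proves (3.1). Hence $(\Psi(\cdot,\cdot,\rho),W_1(\cdot,\cdot,\rho))$ is $k$-admissible, uniformly in $l$ and $x_0$.

**Step 5: induction.** If $R_1\ge1$, then by (3.4) the induction hypothesis applies to the main term of (3.5). It bounds the contribution of $H,H'$ by
$$\ll X_1^{-1/2}\cdot X_1^{1/2}L^{-1}\,\|a|_H\|\,\|a|_{H'}\|,$$
as required.

If $R_1<1$, each block contains at most one point of $\mathcal X$, and (3.5) gives the factor $X_1^{-1/2}\ll K^{-1/2}$. This also suffices, because (3.4) and $R_1\gg1$ imply $L\ll K^{(k-1)/(2^k-2)}\le K^{1/2}$.

This proves (3.3) and the theorem. ∎

## 4. Removing the cusp form

We use the Voronoi formula [KMV, Theorem A.4]. If $D\mid q$, $a\bar a\equiv1\pmod q$ and $F\in C_c^\infty(0,\infty)$, then
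$$\sum_m\lambda(m)e\Big(\frac{am}q\Big)F(m)=\frac{\eta_{a,q}}q\sum_\pm\sum_{n\ge1}\lambda(n)e\Big(\mp\frac{\bar an}q\Big)\int_0^\infty F(y)\,\mathcal J_\pm\Big(\frac{4\pi\sqrt{ny}}q\Big)dy, \tag{4.1}$$
where $|\eta_{a,q}|=1$. The kernels are as follows.

- If $g$ is holomorphic of weight $\kappa$, then $\mathcal J_+=2\pi i^\kappa J_{\kappa-1}$ and $\mathcal J_-=0$.
- If $g$ is a Maass form with spectral parameter $t_g$, then $\mathcal J_+=-\pi(J_{2it_g}-J_{-2it_g})/\sin(\pi it_g)$, read as a limit if $t_g=0$, and $\mathcal J_-$ is a constant multiple of $K_{2it_g}$.

The integrals in (4.1) decay faster than any power of $n$. In both cases the standard Bessel asymptotics give constants $\gamma\neq0$ and $\gamma'$ with
$$\mathcal J_+(x)=x^{-1/2}(\gamma e^{-ix}+\gamma'e^{ix})+O(x^{-3/2})\qquad(x\ge1). \tag{4.2}$$

Let $w$ be any function supported on the integers in $[N,2N]$. For an integer $c\ne0$, define
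$$\mathcal B_c=\sup_{\substack{\theta_1,\theta_2\in\mathbb R\\ \mu_1,\mu_2\in[-1,1]}}\Big|\sum_{m,n}w(m)\overline{w(n)}\,e\Big(\theta_1m+\theta_2n+\frac{2\sqrt{mn}+\mu_1\sqrt{Nm}+\mu_2\sqrt{Nn}}c\Big)\Big|.$$
Conjugating and exchanging $m$ and $n$ shows that $\mathcal B_{-c}=\mathcal B_c$. Write $\sigma_{-1}(c)=\sum_{d\mid c}1/d$.

**Proposition 4.1.** *For $N^{1/2}\le M\le N$,*
$$\Big|\sum_n\lambda(n)w(n)\Big(\frac nN\Big)^{-1/4}\Big|^2\ll_gM\|w\|^2+\sum_{1\le c\le4N/M}\sigma_{-1}(c)\sqrt{\frac Nc}\;\mathcal B_c.$$

*Proof.* Put $Z=M/\sqrt N\ge1$. Fix a smooth $U\ge0$ supported in $[1,2]$, with $\int U=1$. For integers $r\in[N,2N]$ and $n\geq 1$, define
$$\Phi_r(s)=s^{-1/2}U(s)\,e(2Z\sqrt r\,s),\qquad H_\pm(r,n)=\int\Phi_r(s)\,\mathcal J_\pm(4\pi Z\sqrt n\,s)\,s\,ds.$$
By (4.2) and one integration by parts,
$$H_+(r,r)=\gamma(4\pi M)^{-1/2}(r/N)^{-1/4}+O(M^{-3/2}).$$
Let $S^*=\sum_rw(r)\lambda(r)H_+(r,r)$. By (1.1), the left side of the proposition is $\ll M|S^*|^2+NM^{-2}\|w\|^2$. It therefore suffices to prove
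$$|S^*|^2\ll\|w\|^2+Z^{-1}\sum_{1\le c\le4N/M}\sigma_{-1}(c)\,c^{-1/2}\mathcal B_c. \tag{4.3}$$

**Large moduli.** For $D\mid q$ and $(a,q)=1$, set
$$F_{a,q}(y)=\sum_rw(r)\,e\Big(\frac{\bar ar}q\Big)\Phi_r\Big(\frac{\sqrt y}{qZ}\Big).$$
Apply (4.1), substitute $y=q^2Z^2s^2$, and sum over reduced residues $a$. This gives
$$\sum_{a}\overline{\eta_{a,q}}\sum_m\lambda(m)e\Big(\frac{am}q\Big)F_{a,q}(m)=2qZ^2\sum_rw(r)\sum_\pm\sum_n\lambda(n)\,\mathfrak c_q(r\mp n)H_\pm(r,n),$$
where $\mathfrak c_q$ is the Ramanujan sum.

We have $|\mathfrak c_q(h)|\le\mathfrak c_q(0)=\varphi(q)$, and $|\mathfrak c_q(h)|\le\sum_{d\mid h}d$ for $h\ne0$. Also $H_\pm$ does not depend on $q$, and $\sum_n|\lambda(n)H_\pm(r,n)|<\infty$. Keep $N,M,w$ fixed and let $q\to\infty$. By dominated convergence, the right side above equals
$$2q\varphi(q)Z^2\,(S^*+o(1)).$$

Sum over the multiples $q$ of $D$ in $(Q,2Q]$. For large $Q$ we have $\sum q\varphi(q)\gg Q^3$, and only $m\le16Q^2Z^2$ occur on the left. Cauchy's inequality and (1.1) give
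$$|S^*|^2\ll\limsup_{Q\to\infty}\frac{\Sigma}{Q^4Z^2},\qquad\Sigma=\sum_m\Big|\sum_{q,a}\overline{\eta_{a,q}}\,e\Big(\frac{am}q\Big)F_{a,q}(m)\Big|^2. \tag{4.4}$$
Expanding the square and applying Poisson summation in $m$ yields
$$\Sigma\le\sum_{c\in\mathbb Z}\ \sum_{\substack{q_1,a_1,q_2,a_2\\ a_1q_2-a_2q_1\equiv c\ (\mathrm{mod}\ q_1q_2)}}\Big|\int F_{a_1,q_1}(y)\overline{F_{a_2,q_2}(y)}\,e\Big(\frac{cy}{q_1q_2}\Big)dy\Big|. \tag{4.5}$$

**The term $c=0$.** Here $q_1=q_2$ and $a_1=a_2$, since the fractions $a_i/q_i$ are reduced. Suppose that $Q>2N$. Extend $\bar a$ to all residues by positivity and use orthogonality. The contribution is at most
$$\sum_qq\,\|w\|^2\cdot2q^2Z^2\int U^2\ll Q^4Z^2\|w\|^2.$$

**The terms $c\ne0$.** Let $d=(q_1,q_2)$. The homomorphism $(a_1,a_2)\mapsto a_1q_2-a_2q_1$ from $\mathbb Z/q_1\mathbb Z\times\mathbb Z/q_2\mathbb Z$ to $\mathbb Z/q_1q_2\mathbb Z$ has as image the multiples of $d$, and its kernel has order $d$. The number of quadruples in (4.5) for a given $c$ is therefore at most
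$$\sum_{d\mid c}d\,(2Q/d)^2=4Q^2\sigma_{-1}(|c|). \tag{4.6}$$

Put $\tau=\sqrt{q_2/q_1}\in[2^{-1/2},2^{1/2}]$ and $U_\tau(s)=U(\tau s)U(s/\tau)$. The latter is a weight supported in $[1,2]$. After the substitution $y=q_1q_2Z^2s^2$, the integral in (4.5) equals $2q_1q_2Z^2\mathcal G$, where
$$\mathcal G=\sum_{m,n}w(m)\overline{w(n)}\,e\Big(\frac{\bar a_1m}{q_1}-\frac{\bar a_2n}{q_2}\Big)\int U_\tau(s)\,e(cZ^2s^2+2Z\Delta s)\,ds$$
and $\Delta=\tau\sqrt m-\sqrt n/\tau$. Note that $|\Delta|\le2\sqrt N$.

Suppose first that $|c|>4N/M$. The derivative of the phase then has absolute value at least $|c|Z^2\ge\max(|c|,M)$. By (2.1), the $s$-integral is $\ll c^{-2}M^{-2}\le c^{-2}N^{-1}$. Hence
$$\mathcal G\ll c^{-2}\|w\|^2. \tag{4.7}$$

Now let $1\le|c|\le4N/M$. Write $U_\tau(s)=\int\widehat U_\tau(\nu)e(\nu s)\,d\nu$. By Fresnel's formula, the $s$-integral equals
$$\frac{e(\operatorname{sgn}(c)/8)}{Z\sqrt{2|c|}}\int\widehat U_\tau(\nu)\,e\Big(-\frac{(2Z\Delta+\nu)^2}{4cZ^2}\Big)d\nu.$$
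The phase here is
$$-\frac{\nu^2}{4cZ^2}-\frac{\tau^2m}c-\frac n{\tau^2c}+\frac1c\Big(2\sqrt{mn}-\frac{\nu\tau}M\sqrt{Nm}+\frac\nu{\tau M}\sqrt{Nn}\Big).$$
So for $|\nu|\le M/2$ the sum over $m,n$ is at most $\mathcal B_{|c|}$ in absolute value. For $|\nu|>M/2$ we bound it by $O(N\|w\|^2)$ and use $\int_{|\nu|>M/2}|\widehat U_\tau|\ll M^{-4}\le N^{-2}$. Thus
$$\mathcal G\ll Z^{-1}|c|^{-1/2}\mathcal B_{|c|}+N^{-1}\|w\|^2. \tag{4.8}$$

Insert (4.6)–(4.8) into (4.5), and use $\sum_{c\le x}\sigma_{-1}(c)\ll x$. Together with (4.4), this proves (4.3). ∎

## 5. Proof of Theorem 2

We apply Proposition 4.1 with
$$w(n)=V_1(n/N)\,e\big(T\phi(n/N)+\theta n\big),\qquad V_1(s)=s^{1/4}V(s).$$
Its left side is then $|S|^2$, and $\|w\|^2\ll N$.

### From $\mathcal B_c$ to a bilinear form

Fix $c\ge1$ and the parameters $\theta_i,\mu_i$ in the definition of $\mathcal B_c$. All estimates will be uniform in them. Put
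$$R=T/N,\qquad X=N/c,\qquad\rho=X/T\le1/C,$$
$$\Omega(s_1,s_2)=2\sqrt{s_1s_2}+\mu_1\sqrt{s_1}+\mu_2\sqrt{s_2}.$$
By Poisson summation in both variables, the sum defining $\mathcal B_c$ equals
$$N^2\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\iint V_1(s_1)\overline{V_1(s_2)}\,e(Tf)\,ds_1\,ds_2,$$
where $\mathcal X,\mathcal Y$ are translates of $R^{-1}\mathbb Z$ and
$$f=\phi(s_1)-xs_1-\phi(s_2)+ys_2+\rho\,\Omega(s_1,s_2).$$

Condition (1.3) persists on a slightly larger interval, and its case $j=1$ says that $\phi''\ne0$. Hence (2.2) holds on a fixed neighbourhood of $[1,2]^2$ for all sufficiently small $|\rho|$.

When $|x|+|y|$ exceeds a suitable constant, the integral is $\ll(T(|x|+|y|))^{-A}$ by (2.1). So we may insert a fixed cutoff in $(x,y)$ at a total cost of $O(1)$.

Apply Lemma 2.1 with $z=(x,y,\rho)$, again regarding $\rho$ as an independent variable near $0$. If $C$ is large enough, the sum becomes
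$$\frac{N^2}T\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}W(x,y,\rho)\,e\big(T\Psi(x,y,\rho)\big)+O(1). \tag{5.1}$$

Let $p$ be the inverse function of $\psi$, so that $|p'|\asymp1$. At $\rho=0$ the critical point is $(p(x)^2,p(y)^2)$, and
$$\Psi(x,y,0)=\Psi_0(x)-\Psi_0(y),\qquad\Psi_0(x)=\phi(p(x)^2)-xp(x)^2.$$
Moreover, $\Psi_\rho$ is the value of $\Omega$ at the critical point. For $C$ large, Taylor's formula therefore gives, on a fixed neighbourhood of $\operatorname{supp}W(\cdot,\cdot,\rho)$,
$$T\Psi(x,y,\rho)=T\Psi_0(x)-T\Psi_0(y)+X\omega(x,y), \tag{5.2}$$
where
$$\omega(x,y)=\int_0^1\Psi_\rho(x,y,h\rho)\,dh=\omega_0(x,y)+\rho\,\omega_1(x,y).$$
Here $\omega_1$ is tame, and
$$\omega_0=2p(x)p(y)+\mu_1p(x)+\mu_2p(y).$$

If $\xi=\partial_x\omega_0$, then $y=\psi\big(\xi/(2p'(x))-\mu_1/2\big)$. Therefore
$$\partial_x\partial_y\omega_0=2p'(x)p'(y),\qquad P_j[\omega_0]=(2p'(x))^{-j}\,\psi^{(j)}(p(y)).$$
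By (1.3), the pair $(\omega,W(\cdot,\cdot,\rho))$ is $k$-admissible once $C$ is large enough.

Take $a_x=e(T\Psi_0(x))$ and $b_y=e(-T\Psi_0(y))$ on the $O(R)$ values of $x$ and of $y$ that occur in (5.1), and zero elsewhere. Then $\|a\|\|b\|\ll R$, and $N^2R/T=N$. Theorem 3.1 gives
$$\mathcal B_c\ll NX^{1/2}\Big(\frac{R^k}{X^{k-1}}\Big)^{1/(2^k-2)}\qquad\text{if }R^k\le X^{k-1}. \tag{5.3}$$
The right side is at least $N$, so it absorbs the error in (5.1).

### Choice of $M$

Put
$$M=N\big(R^k/N^{k-1}\big)^{2/E_k}.$$
Since $R^k/N^{k-1}=T^k/N^{2k-1}$, the theorem asserts that $|S|^2\ll MN$. This follows from (1.1) if $M\ge N/4$, so assume $M<N/4$.

Since $R\ge1$ and $E_k\ge6(k-1)$, we have $M\ge N^{2/3}$, so Proposition 4.1 applies. Since $E_k/2=(2^k-2)+(k-1)$, we also have
$$R^k/M^{k-1}=(M/N)^{2^k-2}.$$
For $c\le4N/M$ it follows that
$$\frac{R^k}{X^{k-1}}=\Big(\frac MN\Big)^{2^k-2}\Big(\frac{cM}N\Big)^{k-1}\le4^{-(2^k-2)}4^{k-1}\le1.$$
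Thus (5.3) applies to every such $c$. With $\vartheta=(k-1)/(2^k-2)>0$, Proposition 4.1 gives
$$|S|^2\ll MN+MN\sum_{c\le4N/M}\frac{\sigma_{-1}(c)}c\Big(\frac{cM}N\Big)^{\vartheta}\ll MN.\qquad∎$$

## 6. Proofs of Theorem 1 and Corollary 3

### The non-degenerate cases

For Theorem 1(i), take $T=t$ and $\phi(s)=(\log s)/2\pi$. Then $\psi(u)=1/(2\pi u^2)$, which satisfies (1.3) for every $k$.

For Theorem 1(ii), take $T=N^\beta$ and $\phi(s)=\alpha s^\beta$. Then $\psi(u)=\alpha\beta u^{2\beta-2}$. If $1<\beta<2$ and $\beta\ne3/2$, the exponent $2\beta-2$ is not an integer, so (1.3) holds for every $k$. Also $T\ge CN$ for large $N$. Theorem 2 now gives the smoothed bound.

### The monomial case $\beta=3/2$

We have $\delta(3/2)=1/32$, because $E_k\ge16(k-2)$ with equality at $k=3$. After conjugating and replacing $g$ by its dual if necessary, we may assume $\alpha>0$. We may also assume that $N$ is large.

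Take $\phi(s)=\frac23s^{3/2}$ and $T=\frac32\alpha N^{3/2}$, so that $p(x)=x$. Formulas (5.1) and (5.2) remain valid, since they used only $\phi''\ne0$. Now $\omega_0=2xy+\mu_1x+\mu_2y$, and we need one more term:
$$\omega=\omega_0+\tfrac12\rho\,\Psi_{\rho\rho}(x,y,0)+\rho^2\omega_2,$$
with $\omega_2$ tame.

Differentiating the critical point equations at $\rho=0$ gives
$$\partial_\rho s_1=-\Omega_{s_1}/\phi''(s_1),\qquad\partial_\rho s_2=\Omega_{s_2}/\phi''(s_2).$$
Since $\Psi_\rho=\Omega(s_1,s_2)$, and $(s_1,s_2)=(x^2,y^2)$ at $\rho=0$, we find
$$\Psi_{\rho\rho}(x,y,0)=-\frac{(2y+\mu_1)^2}{2x}+\frac{(2x+\mu_2)^2}{2y}.$$
Near the support of $W$ we have $x,y\in[3/4,2]$. As $|\mu_2|\le1$, it follows that
$$\omega_{xyy}=\rho\Big(\frac2{x^2}+\frac{2(2x+\mu_2)}{y^3}\Big)+O(\rho^2)\asymp\rho.$$

Localize to a small square $I\times J$ and remove $W$, as in Step 1 of Section 3. Put $\Lambda=X\rho=X^2/T$. Since $X\le N$ and $T\asymp N^{3/2}$, we have $\Lambda\ll R$.

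We use the second derivative test [GK, Theorem 2.2]: if $|F''|\asymp\eta$ on an interval of length $O(R)$, then the sum of $e(F(h))$ over the integers of that interval is $\ll R\eta^{1/2}+\eta^{-1/2}$. For $x\ne x'$ it applies with $\eta=\Lambda|x-x'|/R^2$, and gives
$$\sum_{y\in\mathcal Y\cap J}e\big(X\omega(x,y)-X\omega(x',y)\big)\ll R\,(\Lambda|x-x'|)^{-1/2}.$$
Consequently
$$\sum_{y\in\mathcal Y\cap J}\Big|\sum_{x\in\mathcal X\cap I}a_xe(X\omega(x,y))\Big|^2\ll(R+R^2\Lambda^{-1/2})\|a\|^2\ll R^2\Lambda^{-1/2}\|a\|^2.$$
By Cauchy's inequality and (5.1),
$$\mathcal B_c\ll\frac{N^2}TR^2\Lambda^{-1/4}=T^{5/4}X^{-1/2}.$$
Proposition 4.1 with $M=N^{15/16}$ now yields
$$|S|^2\ll MN+T^{5/4}N/M\ll N^{31/16}.$$
So $S\ll N^{1-1/32}$, as required.

### Sharp cut-offs

All the bounds above are uniform in the extra twist $e(\theta n)$. Apart from $O(1)$ terms, split $[1,N]$ into intervals $I\subset[\frac54N',\frac74N']$, with $N'$ running through a geometric progression. Take $V=1$ on $[\frac54,\frac74]$.

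On the integers we can write $1_I(n)=\int_0^1h_I(\theta)e(\theta n)\,d\theta$, with $\int_0^1|h_I|\ll\log2N$. Applying the smoothed bound and summing over $N'$ completes the proof of Theorem 1. ∎

### Proof of Corollary 3

Let $F$ be smooth on $[0,\infty)$, equal to $1$ on $[0,1]$ and supported in $[0,2]$. Mellin inversion, a contour shift far to the left, and the functional equation give
$$L(\sigma_k+it,g)=\sum_n\lambda(n)n^{-\sigma_k-it}F(n/|t|^3)+O(1).$$
Up to $O(1)$, a smooth partition of unity splits this sum into $O(\log|t|)$ pieces of the form $N^{-\sigma_k}\sum_n\lambda(n)n^{-it}V(n/N)$.

If $|t|\ge CN$, Theorem 2 with $\phi(s)=\pm(\log s)/2\pi$ bounds the piece by $O(|t|^{k/E_k})$.

Otherwise we use Mellin inversion and the Weyl bound $L(\frac12+it,g)\ll(1+|t|)^{1/3+\varepsilon}$ of [AHLQ]. Since $\sigma_k\ge1/2$ and $E_k\ge6(k-1)$, the piece is
$$\ll N^{1/2-\sigma_k}|t|^{1/3+\varepsilon}\ll|t|^{5/6-\sigma_k+\varepsilon}\le|t|^{k/E_k+\varepsilon}.$$
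Finally, $k/E_k=\frac k{2k-1}(1-\sigma_k)$. ∎
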